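\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{center}{\Large A free non-proper $G_a$-action with quotient $\C^3$\\ on a stably Euclidean fourfold\\[3ex]}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} ABSTRACT. We construct a smooth contractible affine fourfold $Y$ with a free $G_a$-action which has quotient $\C^3$ but is not proper. We show that $Y\times\C^k\simeq\C^{k+4}$ for some $k$. Hence a vector group can act freely on an affine space, with quotient $\C^3$, without acting by translations. \\[4ex]
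\end{center}

\section*{Introduction}

All varieties are defined over $\C$. The quotient $X/\!/G$ of an affine variety $X$ by a unipotent group $G$ is the spectrum of the ring of invariants. The action is \emph{free} if all stabilizers are trivial, which for $G=G_a$ means that there are no fixed points. We call it a \emph{translation} if $X$ is equivariantly isomorphic to $(X/\!/G)\times G$. Translations are proper.

Kaliman proved that a free $G_a$-action on a smooth contractible affine threefold is a translation provided that its quotient is smooth \cite[Theorem 5.4]{Ka04}. This covers all free actions on $\C^3$. He also observed that the argument extends to free actions of $(n-2)$-dimensional unipotent groups on $\C^n$ \cite[Remark 5.5]{Ka04}.

On $\C^4$ there are free non-proper $G_a$-actions by an example of Winkelmann \cite{Wi}, and the subsequent work concentrated on proper actions. These were shown to be translations in the triangular case by Dubouloz, Finston and Jaradat \cite{DFJ}, and by Kaliman \cite{Ka18} whenever a coordinate is preserved. However, the quotient in Winkelmann's example is singular. It was therefore conceivable that the three-dimensional theorem holds word for word in dimension four, with no properness assumption. In this direction Kaliman asks at the end of \cite{Ka18} whether a free $G_a$-action on $\C^4$ with quotient $\C^3$ must be a translation.

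We show that the three-dimensional theorem fails in dimension four, even if the quotient is $\C^3$ and the fourfold becomes an affine space after adding variables.

\begin{thm}\label{0.1}
There is a smooth affine fourfold $Y$ with a free $G_a$-action such that

{\rm (1)} $Y/\!/G_a\simeq\C^3$ and the quotient morphism $\pi:Y\to\C^3$ is smooth and surjective;

{\rm (2)} over a general point of some smooth surface $\Gamma\subset\C^3$ the fiber of $\pi$ consists of three orbits, and the action is not proper;

{\rm (3)} $Y$ is contractible;

{\rm (4)} $Y\times\C^k\simeq\C^{k+4}$ for some $k$.
\end{thm}

It follows that the statement on unipotent groups also fails as soon as the quotient has dimension three.

\begin{cor}\label{0.2}
For all sufficiently large $n$ there is a free action of $G_a^{n-3}$ on $\C^n$ which is not a translation, although its quotient morphism is a smooth surjection onto $\C^3$. One of its one-parameter subgroups has quotient $\C^{n-1}$ and is not a translation either.
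\end{cor}

We do not determine whether $Y\simeq\C^4$, and a stable isomorphism is not enough to conclude this \cite{OAI}. Thus Kaliman's question for $\C^4$ itself is not settled here. What Theorem \ref{0.1} shows is that a positive answer cannot rest on topology, factoriality, algebraic $K$-theory, motivic homotopy type, or any other property of the fourfold that is insensitive to adding variables.

The fourfold $Y$ is obtained from $\C^3\times\C$ by replacing the divisor $\Gamma\times\C$ with $\tG\times\C$, where $\tG\to\Gamma$ is an \'etale morphism of degree three which induces an isomorphism in integral homology. Section 2 gives a condition under which such a replacement can be made within affine varieties. The surfaces are constructed in Section 3 from the cubic Chebyshev polynomial. The use of Chebyshev polynomials to produce non-proper \'etale maps of $\Q$-homology planes goes back to Dubouloz and Palka \cite{DP}, who worked with different surfaces. Statement (4) is proved in Sections 4 and 5 by finding a function on $Y\times\C^5$ whose fibers are stably affine spaces. This relies on three known devices: Danielewski's trick of trivializing a $G_a$-torsor over an affine base \cite{Dan}, conjugation by an automorphism with poles as in Nagata's example \cite{Na}, and Asanuma's theorem on affine fibrations \cite{As}.

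\section{General facts}

\begin{lem}\label{torsor}
Let $\mu:X\to W$ be a smooth surjective morphism of smooth irreducible affine varieties. Suppose that each fiber of $\mu$ is a single orbit of a free $G_a$-action on $X$. Then $X\simeq W\times\C$ equivariantly over $W$.
\end{lem}

\begin{proof}
The morphism $G_a\times X\to X\times_WX$ is a bijection onto a smooth variety, hence an isomorphism by Zariski's Main Theorem. Thus $\mu$ is a $G_a$-torsor, and it is trivial because $H^1(W,\mathcal O_W)=0$.
\end{proof}

The next argument is standard in the theory of affine modifications (cf.\ \cite{KaZa}).

\begin{lem}\label{top}
Let $\pi:Y\to Z$ be a smooth morphism of smooth irreducible varieties, $\Gamma\subset Z$ a smooth irreducible divisor, and $E=\pi^{-1}(\Gamma)$. Suppose that $Y\setminus E\to Z\setminus\Gamma$ is a homotopy equivalence and that $E\to\Gamma$ induces an isomorphism in integral homology. If $Z$ is contractible then so is $Y$.
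\end{lem}

\begin{proof}
The normal bundle of $E$ is the pullback of that of $\Gamma$. By the Thom isomorphism $H_*(Y,Y\setminus E)\to H_*(Z,Z\setminus\Gamma)$ is bijective, so $Y$ is acyclic by the five lemma. Since $E$ is connected, $\pi_1(Y)$ is the quotient of $\pi_1(Y\setminus E)$ by the normal closure of one meridian of $E$. This meridian maps to a meridian of $\Gamma$, so $\pi_1(Y)\simeq\pi_1(Z)=1$. The Hurewicz and Whitehead theorems finish the proof.
\end{proof}

A flat morphism $X\to B$ of affine varieties is called a \emph{$\C^n$-fibration} if its fiber over every point of the scheme $B$ is the affine $n$-space over the residue field.

\begin{thm}[Asanuma {\cite[Corollary 3.5]{As}}]\label{asanuma}
Let $X\to B$ be a $\C^n$-fibration with $B$ smooth. Then for some $m$ the variety $X\times\C^m$ is isomorphic over $B$ to a vector bundle.
\end{thm}

We apply this only for $B=\C$ and $B=\C^*\times\C$, where all vector bundles are trivial (by Seshadri's theorem \cite{Se} in the second case).

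\section{Replacing a divisor by an \'etale cover}

\begin{nota}\label{n2}
Let $R=\C[x,y,z]$ and let $p\in R$ be an irreducible polynomial with smooth zero locus $\Gamma$. Let $\kappa:\tG\to\Gamma$ be a surjective \'etale morphism from an irreducible affine surface. By \cite[Tag 04D1]{St} there is an \'etale $R$-algebra $R'$ with $R'/pR'=\C[\tG]$. Discarding the components of $\Spec R'$ that do not meet $\tG$, we may suppose that $R'$ is a domain.

We say that \emph{Condition (A)} holds if there are a polynomial $F\in R[\theta]$ and elements $\theta',v'\in R'$ such that $F(\theta')=pv'$ and the residues of $\theta'$ and $v'$ generate $\C[\tG]$ as an $R$-algebra.
\end{nota}

\begin{prop}\label{replace}
Let Condition (A) hold. Then there is a smooth irreducible affine fourfold $Y$ with a free $G_a$-action whose ring of invariants is $R$, such that the quotient morphism $\pi:Y\to\C^3$ is smooth and surjective. Furthermore, for the divisor $E=(p\circ\pi)^*(0)$ the following is true.

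{\rm (i)} There is a regular function $\theta$ on $Y$ for which $(\pi,\theta):Y\setminus E\to(\C^3\setminus\Gamma)\times\C$ is an isomorphism. The action is generated by $\partial=p^3\,\partial/\partial\theta$.

{\rm (ii)} $E$ is reduced and $E\simeq\tG\times\C_w$. On $E$ the morphism $\pi$ is induced by $\kappa$, one has $\partial=\partial/\partial w$, and $\theta$ coincides with the residue of $\theta'$.
\end{prop}

To construct $Y$, consider the $R$-algebra homomorphism
$$\psi:R[1/p][\theta]\to R'[1/p][w],\qquad \theta\mapsto\theta'+p^3w,$$
and put $A=\psi^{-1}(R'[w])$. Note that $p^nA=\psi^{-1}(p^nR'[w])$ for every $n$.

\begin{lem}\label{modp}
For every $n$ the map $\psi$ induces an isomorphism $A/p^nA\simeq R'[w]/p^nR'[w]$.
\end{lem}

\begin{proof}
Injectivity was just noted, and it suffices to prove surjectivity for $n=1$. Put $v=F(\theta)/p$ and $A_0=R[\theta,v]$. Let $\varphi:A_0\to R'$ be the $R$-algebra homomorphism sending $\theta$ to $\theta'$ and $v$ to $v'$. By Condition (A) it is surjective modulo $p$, hence modulo every power of $p$. The derivation $D=p\,\partial/\partial\theta$ preserves $A_0$, and Taylor's formula gives
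\begin{equation}\label{taylor}
\psi(f)=\sum_{j\ge0}\varphi(D^jf)\,\frac{p^{2j}w^j}{j!},\qquad f\in A_0 .
\end{equation}
Thus $A_0\subset A$, and the image of $A$ in $\C[\tG][w]$ contains $\C[\tG]$. It remains to show that it contains $w$.

Let $S=R'/p^4R'$ and let $J$ be the kernel of the surjection $A_0\to S$. The map $d=\varphi\circ D:A_0\to S$ is an $R$-derivation. Its restriction to $J$ is $A_0$-linear, so $d(J)$ is an ideal of $S$. Hence $d$ induces an $R$-derivation $S\to S/d(J)$, which vanishes because $S$ is unramified over $R$. Therefore $p=d(\theta)\in d(J)$. In other words, there is $f\in A_0$ with $\varphi(f)\equiv0$ and $\varphi(Df)\equiv p$ modulo $p^4$. By \eqref{taylor} one has $\psi(f)\equiv p^3w$ modulo $p^4$. So $f/p^3$ belongs to $A$ and has residue $w$.
\end{proof}

\begin{lem}\label{fg}
The algebra $A$ is finitely generated.
\end{lem}

\begin{proof}
Hats denote $p$-adic completions. By Lemma \ref{modp} the ring $\hat A$ is the completion of $R'[w]$. So it is a regular domain, and $\hat A[1/p]$ has dimension $3$.

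Choose a finitely generated algebra $A_1$ with $A_0\subset A_1\subset A$ which maps onto $A/pA$. Then $\hat A_1\to\hat A$ is surjective. The ring $\hat A_1[1/p]$ is regular, since $A_1$ is excellent and $A_1[1/p]=R[1/p][\theta]$ is regular. Its dimension is at most $3$, since $\dim\hat A_1\le4$ and every maximal ideal of $\hat A_1$ contains $p$. Hence the kernel of $\hat A_1[1/p]\to\hat A[1/p]$ is a minimal prime of a regular ring. It is therefore generated by an idempotent $\varepsilon$.

Choose $N$ with $p^N\varepsilon\in\hat A_1$, and $a\in A_1$ congruent to $p^N\varepsilon$ modulo $p^{N+1}\hat A_1$. The image of $a$ in $\hat A$ is divisible by $p^{N+1}$, so $A_2=A_1[a/p^{N+1}]$ is contained in $A$. The ring $\hat A_2$ has no $p$-torsion. The image of $\varepsilon$ in $\hat A_2[1/p]$ is an idempotent lying in $p\hat A_2$, hence it is zero. It follows that $\hat A_1\to\hat A_2$ factors through $\hat A$.

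Now let $f\in A$ and choose $m$ with $p^mf\in A_1$. This element is divisible by $p^m$ in $\hat A$, and therefore in $\hat A_2$. Since $A_2\cap p^m\hat A_2=p^mA_2$ we get $f\in A_2$. Thus $A=A_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replace}]
Put $Y=\Spec A$. We have $A[1/p]=R[1/p][\theta]$ and $A/pA=\C[\tG][w]$. The derivation $\partial$ satisfies $\psi\circ\partial=(\partial/\partial w)\circ\psi$, so it preserves $A$. This gives (i) and (ii), and shows that $Y$ is smooth and that $\partial$ has no zeros. The morphism $\pi$ is smooth along $E$ because $E=\pi^*(\Gamma)$ and $E\to\Gamma$ is smooth. It is surjective because $\kappa$ is. Finally, $\ker\partial=A\cap R[1/p]$, which equals $R$ since $R/pR\to R'/pR'$ is injective.
\end{proof}

\section{An \'etale morphism of $\Q$-homology planes}

\begin{nota}\label{n3}
From now on
$$h(x)=\frac{4-x^2}{3},\qquad p=h(x)+h(x)^2y-z^2,\qquad \Gamma=\{p=0\}\subset\C^3_{x,y,z},$$
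and $c$ stands for either of the numbers $\pm2$. The surface $\Gamma$ is smooth and irreducible, and $x-c$ vanishes on it to order $2$ along the line $L_c=\{x=c,\ z=0\}$.

Let $T(t)=t^3-3t$ and $e=t^2-1$. Then
\begin{equation}\label{cheb}
T(t)-c=(t-c)(t+c/2)^2,\quad T'(t)=3e,\quad h(t)=1-\frac e3,\quad h(T(t))=e^2h(t).
\end{equation}
Let $\tG\subset\C^3_{t,y,s}$ be the zero locus of the irreducible polynomial
$$\tilde p=h(t)^2y-\frac1{36}-\Big(2-\frac e3\Big)s-e^2s^2,$$
and put $q=1-e/6+e^2s$. Expanding $q^2$ gives $h(t)+e^2h(t)^2y-q^2=e^2\tilde p$, whence $p(T(t),y,eq)=e^4\tilde p$. Thus we have a morphism
$$\kappa:\tG\to\Gamma,\qquad (t,y,s)\mapsto(T(t),\,y,\,eq).$$
Denote by $\ell_c$ and $\ell_c'$ the reduced curves $\{t=c\}$ and $\{t=-c/2\}$ in $\tG$.
\end{nota}

\begin{lem}\label{etale}
The morphism $\kappa$ is \'etale. Every point of $\Gamma\setminus(L_2\cup L_{-2})$ has three preimages, $\kappa^{-1}(L_c)=\ell_c\cup\ell_c'$, and each of these two curves maps isomorphically onto $L_c$.
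\end{lem}

\begin{proof}
Where $e\ne0$ one can use $z=eq$ as a coordinate instead of $s$. This identifies $\tG\cap\{e\neq0\}$ with the pullback of $x:\Gamma\to\C$ under the \'etale map $T:\C\setminus\{\pm1\}\to\C$. In view of \eqref{cheb}, it remains to consider $\ell_c'$.

This is the line $y=2s+1/36$, so it maps isomorphically onto $L_c$. At its points $\partial\tilde p/\partial s=-2$, so $(t,y)$ are local coordinates on $\tG$. At the points of $L_c$ one has $\partial p/\partial x\ne0$, so $(y,z)$ are local coordinates on $\Gamma$. Since $z=eq$, while $e=0$ and $q=1$ on $\ell'_c$, we get $\partial z/\partial t=2t\ne0$ there.
\end{proof}

\begin{lem}\label{homology}
The morphism $\kappa$ induces an isomorphism in integral homology.
\end{lem}

\begin{proof}
The functions $(x,z)$ identify $\Gamma^*=\Gamma\setminus(L_2\cup L_{-2})$ with $(\C\setminus\{\pm2\})\times\C$. So $H_1(\Gamma^*)$ is freely generated by loops $\gamma_c$ lying over small circles around the points $c$. The homology of the pair $(\Gamma,\Gamma^*)$ is concentrated in degree $2$, where it is freely generated by two discs transversal to the lines $L_c$. The boundaries of these discs are homologous to $2\gamma_c$. Hence $H_j(\Gamma)=0$ for $j\ge2$, and $H_1(\Gamma)=(\Z/2)^2$ with basis $\gamma_2,\gamma_{-2}$.

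The functions $(t,s)$ identify $\tG\setminus(\ell_2\cup\ell_{-2})$ with $(\C\setminus\{\pm2\})\times\C$. The function $t-c$ vanishes to order $2$ along $\ell_c$, because $\kappa$ is \'etale and $T'(c)\neq0$. So the same computation applies to $\tG$ and yields a basis $\tilde\gamma_2,\tilde\gamma_{-2}$. As $T(c)=c$ and $T'(c)\ne0$, we have $\kappa_*\tilde\gamma_c=\gamma_c$.
\end{proof}

\begin{lem}\label{condA}
Condition (A) holds for $\kappa$, with $F=T(\theta)-x$ and with $\theta'$ a suitable lift of $t$.
\end{lem}

\begin{proof}
Take any lift $\theta'\in R'$ of $t$ and put $v'=(T(\theta')-x)/p\in R'$. Let $I$ be the ideal of $\ell_c'$ in the local ring of $\Spec R'$ at a point of this line. It is generated by $p$ and $z$, which are part of a system of local coordinates. By \eqref{cheb} we have $T(\theta')-c\in I^2$. Also $p\equiv h'(c)(x-c)$ modulo $I^2$. Hence $p\,(v'+1/h'(c))\in I^2$, and so $v'=-1/h'(c)=-3t/4$ on $\ell_c'$.

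The divisor of $e$ on $\tG$ is $\ell_2'+\ell_{-2}'$. Therefore the residue of $v'$ has the form $-3t/4+ef$ with $f\in\C[\tG]$. Replacing $\theta'$ by $\theta'+pg$, where $g\in R'$, adds $3eg$ to this residue. So we can arrange that $f=s$. Then the algebra generated over $R$ by the two residues contains $t$, $y$ and $es$. It contains $s$ as well, since on $\tG$
$$2s=h(t)^2y-\frac1{36}+\frac{es}{3}-(es)^2 .\qedhere$$
\end{proof}

\section{Automorphisms of Danielewski surfaces}

\begin{nota}\label{n4}
Let $W=\C^3$ with coordinates $(p,u,\zeta)$, and put $x=T(\zeta)-pu$. In this section $p$ and $x$ denote these functions on $W$. In Section 5 they will pull back to the functions with the same names in Notation \ref{n3}.
\end{nota}

\begin{lem}\label{nagata}
There are an integer $N\geq 2$ and an algebraic family $\Theta_{a,b,\lambda}$, $(a,b,\lambda)\in\C^3$, of automorphisms of $W$ preserving $x$, with the following properties.

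{\rm (i)} The coordinate functions of $\Theta_{a,b,\lambda}$ are congruent to $(p,u,\zeta)$ modulo $a^2$.

{\rm (ii)} Let $a\ne0$ and consider a point of $W$ at which $x=c$, $p\ne0$ and $\zeta=c+pb/a$. Then its image $(\hat p,\hat u,\hat\zeta)$ satisfies
$$\hat p=p+9a^N\lambda,\qquad \hat\zeta=c+\hat p\,b/a .$$
\end{lem}

\begin{proof}
The locally nilpotent vector fields
$$\delta_1=p\frac{\partial}{\partial\zeta}+T'(\zeta)\frac{\partial}{\partial u},\qquad
\delta_2=u\frac{\partial}{\partial\zeta}+T'(\zeta)\frac{\partial}{\partial p}$$
annihilate $x$. Denote their flows by $\phi_1^\mu$ and $\phi_2^\mu$. The field $(\phi_1^\mu)_*\delta_2$ depends polynomially on $\mu$, say with degree $m$. Put $N=m+2$ and $\delta=a^N(\phi_1^{b/a})_*\delta_2$. This is a derivation of $\C[a,b,p,u,\zeta]$ which is divisible by $a^2$ and annihilates $a$, $b$ and $x$. It is locally nilpotent, since it is so after inverting $a$. Let $\Theta_{a,b,\lambda}$ be its flow at time $\lambda$. Then (i) holds, and for $a\neq 0$
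$$\Theta_{a,b,\lambda}=\phi_1^{b/a}\circ\phi_2^{a^N\lambda}\circ\phi_1^{-b/a}.$$

Take a point as in (ii). The map $\phi_1^{-b/a}$ preserves $p$ and $x$ and moves $\zeta$ to $c$. Since $T(c)=c=x$ and $p\ne0$, the resulting point is $(p,0,c)$. On the line $\{u=0,\ \zeta=c\}$ the field $\delta_2$ equals $9\,\partial/\partial p$, so the second map produces $(p+9a^N\lambda,0,c)$. Applying $\phi_1^{b/a}$ gives (ii).
\end{proof}

\section{Cylinders over the fourfold}

\begin{nota}\label{n5}
Let $\pi:Y\to\C^3$, $E$, $\theta$ and $\partial$ be given by Proposition \ref{replace} for the data of Lemma \ref{condA}. In particular $\theta=t$ on $E=\tG\times\C_w$, and $v=(T(\theta)-x)/p$ is regular on $Y$. We write $h$ for $h(x)$. For a variety $V$ on which $x$ is defined we put $V^*=\{h\ne0\}$ and $V_c=\{x=c\}$.

On $Y\times\C_\xi$ consider the regular functions
$$\zeta=\theta+p\xi,\qquad u=\frac{T(\zeta)-x}{p}\equiv v+T'(\theta)\xi\pmod p .$$
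They define a morphism $(p,u,\zeta):Y\times\C\to W$ compatible with $x$.
\end{nota}

\begin{lem}\label{generic}
The morphism $\mu=(p,u,\zeta,z):Y^*\times\C\to W^*\times\C$ is a trivial $\C$-bundle.
\end{lem}

\begin{proof}
The derivation $\partial-p^2\,\partial/\partial\xi$ is locally nilpotent and annihilates the components of $\mu$. Where $p\ne0$, the source has coordinates $(x,p,z,\zeta,\xi)$, the target has coordinates $(x,p,z,\zeta)$, and $\mu$ is the projection.

The divisor $\{p=0\}$ of the source has coordinates $(t,z,w,\xi)$, where $t\ne\pm1,\pm2$. As $T'(t)\ne0$, we can replace $\xi$ by $u$. The divisor $\{p=0\}$ of the target has coordinates $(\zeta,z,u)$, where $\zeta\neq\pm1,\pm2$. Since $\zeta=t$ on the first divisor, $\mu$ restricts to the projection along $w$, and our derivation restricts to $\partial/\partial w$. Thus $\mu$ is smooth and surjective, and Lemma \ref{torsor} applies.
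\end{proof}

On $Y_c$ one has $p=-z^2$. By Lemma \ref{etale} the zero locus of $z$ in $Y_c$ is the disjoint union of the planes $\alpha_c=\ell_c'\times\C$ and $\beta_c=\ell_c\times\C$.

\begin{lem}\label{special}
The threefold $Y_c$ is smooth and irreducible, and $Y_c\setminus\alpha_c\simeq\C^3$.
\end{lem}

\begin{proof}
The morphism $\pi:Y_c\to\C^2_{y,z}$ is smooth, and it is a trivial $\C$-bundle over $\{z\ne0\}$. This gives the first statement. The variety $Y_c\setminus\alpha_c$ is affine, being the complement of a divisor in a smooth affine variety. By Lemma \ref{etale} it contains exactly one orbit over every point of the plane. Now apply Lemma \ref{torsor}.
\end{proof}

\begin{nota}\label{nP}
Let $X=Y\times\C^5$, where the second factor has coordinates $(\xi,\eta_1,\eta_2,\lambda_1,\lambda_2)$. Put
$$\zeta_1=\zeta+h\eta_1,\qquad u_1=u+h\eta_2,$$
$$a_1=z^2,\quad b_1=x-\zeta_1,\qquad a_2=(\zeta_1+x/2)^2,\quad b_2=u_1 .$$
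The functions $\zeta_1$ and $u_1$ are independent variables over $Y^*\times\C_\xi$, but they coincide with $\zeta$ and $u$ on $X_c$. Define regular functions $P,U,\tau$ on $X$ by
$$(P,U,\tau)=\Theta_{a_2,b_2,\lambda_2}\big(\Theta_{a_1,b_1,\lambda_1}(p,u,\zeta)\big).$$
Since the automorphisms $\Theta$ preserve $x$, we have
\begin{equation}\label{rel}
x=T(\tau)-PU .
\end{equation}
Let $H$ be the divisor $P^*(0)$, and let $\Pi_c=\alpha_c\times\C^5\simeq\C^7$.
\end{nota}

\begin{lem}\label{P}
{\rm (i)} The morphism $(P,U,\tau):X^*\to W^*$ is a trivial $\C^6$-bundle.

{\rm (ii)} On $\Pi_c$ one has $P=0$ and $\tau=-c/2$.

{\rm (iii)} There is an isomorphism $X_c\setminus\Pi_c\simeq\C^8$ under which $P$ becomes a coordinate. On the hyperplane $\Pi_c'=\{P=0\}$ of this space one has $\tau=c$.
\end{lem}

\begin{proof}
By Lemma \ref{generic} there is an isomorphism $X^*\simeq W^*\times\C^6$ whose first component is $(p,u,\zeta)$ and whose remaining six coordinates include $z,\zeta_1,u_1,\lambda_1,\lambda_2$. The parameters $a_i,b_i,\lambda_i$ depend only on these five coordinates and on $x$. Hence applying $\Theta_{a_i,b_i,\lambda_i}$ to the first factor is an automorphism of $W^*\times\C^6$. This proves (i).

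On $X_c$ put $g=\zeta+c/2$, so that $a_1=z^2$ and $a_2=g^2$ there. The function $g$ vanishes on $\Pi_c$ and equals $3c/2$ on $\beta_c\times\C^5$. Hence $\Pi_c$ is exactly the set of common zeros of $z$ and $g$ in $X_c$. In particular, (ii) follows from Lemma \ref{nagata}(i).

On $X_c$ we have $p=-z^2$ and, by \eqref{cheb}, $pu=(\zeta-c)g^2$. Therefore
$$\nu:=\frac{\zeta-c}{p}=\frac{b_1}{a_1}=\frac{b_2}{a_2},$$
and this function is regular on $X_c\setminus\Pi_c$. Lemma \ref{nagata}(ii) says that the first automorphism does not change the ratio $(\zeta-c)/p$. So that lemma can be applied twice at a general point of the irreducible variety $X_c$. We obtain
$$P=-z^2+9\big(z^{2N}\lambda_1+g^{2N}\lambda_2\big),\qquad \tau=c+\nu P\qquad\text{on }X_c\setminus\Pi_c .$$

By Lemma \ref{special} we have $X_c\setminus\Pi_c\simeq\C^6\times\C^2_{\lambda_1,\lambda_2}$, where $z$ and $g$ are functions on $\C^6$ without common zeros. So $(z^{2N},g^{2N})$ is the first row of a polynomial matrix on $\C^6$ with determinant $1$. Hence $z^{2N}\lambda_1+g^{2N}\lambda_2$, and with it $P$, is part of a coordinate system over $\C^6$. This gives (iii).
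\end{proof}

\begin{prop}\label{fib}
The divisor $H$ is reduced, smooth and irreducible, and both morphisms
$$(P,x):X\setminus H\to\C^*\times\C\qquad\text{and}\qquad\tau:H\to\C$$
are $\C^7$-fibrations.
\end{prop}

\begin{proof}
The variety $W^*\setminus\{p=0\}$ has coordinates $(p,x,\zeta)$. So by Lemma \ref{P}(i) the first morphism is a trivial $\C^7$-bundle over $\{x\ne\pm2\}$. By Lemma \ref{P}(ii) and (iii) the same is true over each curve $\C^*\times\{c\}$. It is flat, being an equidimensional morphism of smooth varieties.

By \eqref{rel} we have $x=T(\tau)$ on $H$. Lemma \ref{P}(i) shows that $\tau:H\to\C$ is a trivial $\C^7$-bundle over $\C\setminus\{\pm1,\pm2\}$. By (ii) and (iii) its fibers over $-c/2$ and $c$ are, as sets, $\Pi_c\simeq\C^7$ and $\Pi_c'\simeq\C^7$. It remains to check that $dP$ and $d\tau$ are linearly independent at the points of these fibers. Then $H$ is smooth and $\tau|_H$ is smooth with connected fibers, which gives all the assertions.

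On $\Pi'_c$ the forms $dP$ and $dx$ are independent by Lemma \ref{P}(iii). By \eqref{rel} we have $dx=9\,d\tau-U\,dP$ there, which settles this case.

Consider a point of $\Pi_c$. Since $\pi$ is smooth, $h$ and $z$ are part of a system of local coordinates on $X$ at this point, and they generate the local ideal $I$ of $\Pi_c$. Both $a_1$ and $a_2$ lie in $I^2$. So Lemma \ref{nagata}(i) gives $P-p\in I^4\subset hI+(z^4)$. As $p=h(1+hy)-z^2$, it follows that
$$P=\varepsilon_1h-\varepsilon_2z^2$$
for some units $\varepsilon_1,\varepsilon_2$ of the local ring. Thus $dP\ne0$, the function $z$ is part of a system of local coordinates on $H$, and on $H$ the function $x-c$ equals $z^2$ times a unit. On the other hand, $x-c=(\tau-c)(\tau+c/2)^2$ on $H$ by \eqref{cheb}, and $\tau-c$ is a unit at our point. The local ring of $H$ is factorial, so $\tau+c/2$ equals $z$ times a unit. Hence $d\tau$ does not vanish on the tangent space of $H$.
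\end{proof}

\section{Main theorem}

\subsection{Proof of Theorem \ref{0.1}}
Let $Y$ be as in Notation \ref{n5}. The action is free and (1) holds by Proposition \ref{replace}.

By Proposition \ref{replace}(ii) and Lemma \ref{etale}, a general fiber of $\pi$ over $\Gamma$ consists of three orbits. Hence the morphism $G_a\times Y\to Y\times_{\C^3}Y$ is not surjective. Its image contains the preimage of $\C^3\setminus\Gamma$, which is dense because $Y\times_{\C^3}Y$ is smooth over $\C^3$. So the image is not closed and the action is not proper. This proves (2).

Statement (3) follows from Proposition \ref{replace} and Lemmas \ref{top} and \ref{homology}.

For (4), apply Theorem \ref{asanuma} to the two fibrations of Proposition \ref{fib}. For large $m$ we get an isomorphism
$$(X\setminus H)\times\C^m\simeq\C^*\times\C^{m+8}$$
whose first component is $P$, and an isomorphism $H\times\C^m\simeq\C^{m+8}$. Since $H$ is the scheme-theoretic zero fiber of $P$, this means that $P:X\times\C^m\to\C$ is a $\C^{m+8}$-fibration. Applying Theorem \ref{asanuma} once more, we find $m'$ such that $X\times\C^{m+m'}=Y\times\C^{m+m'+5}$ is an affine space. \hfill$\square$

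\subsection{Proof of Corollary \ref{0.2}}
For $n\ge k+4$ identify $\C^n$ with $Y\times\C^{n-4}$. Let $G_a\times G_a^{n-4}$ act by the given action on the first factor and by translations on the second. This action is free, and its quotient morphism is the composition of $\pi$ with the projection onto $Y$. The first factor $G_a$ has quotient morphism $\pi\times{\rm id}:\C^n\to\C^{n-1}$. Both morphisms have disconnected fibers, so neither action is a translation. \hfill$\square$

\subsection{Concluding remark}
The surface $\Gamma$ is not a plane, and the construction depends on its two double lines. For the class of actions studied in \cite{Ka18} one would need a non-injective \'etale self-map of the plane instead.

\begin{prop}
Suppose that the Jacobian conjecture holds in dimension two. Then every free $G_a$-action on $\C^4$ which preserves a coordinate and has quotient $\C^3$ is a translation.
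\end{prop}

\begin{proof}
Let $x_1$ be the invariant coordinate and $\rho:\C^4\to Q\simeq\C^3$ the quotient morphism. By Miyanishi's theorem over the field $\C(x_1)$ (see \cite[Chapter 5]{Fre}), the generic fiber of $x_1:Q\to\C$ is a plane. A polynomial on $\C^3$ whose general fibers are planes is a coordinate \cite{Ka02}, so $\C[Q]=\C[x_1,f,g]$ for some $f,g$.

By Daigle's theorem \cite{Da} the vector field of the action is a polynomial multiple of the Jacobian derivation of $(x_1,f,g)$. Since the action is free, $\rho$ is smooth. By \cite{Ka04} the action on each hyperplane $\{x_1={\rm const}\}$ is a translation with quotient $\C^2$. Thus $(f,g)$ induces an \'etale map $\C^2\to\C^2$, which is bijective by assumption. So every fiber of $\rho$ is a single orbit, and Lemma \ref{torsor} applies.
\end{proof}

Theorem \ref{0.1} leaves the following question. A positive answer would give a counterexample to Kaliman's question on $\C^4$, and a negative one would give another stably Euclidean exotic fourfold.\\

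{\em Is the fourfold $Y$ isomorphic to $\C^4$?}

\end{document}
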